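\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\FP}{\mathrm{FP}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\newtheorem*{teoE}{Theorem E}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

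\title{Duality for outer automorphism groups of free products and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bestvina and Feighn proved that $\Out(F_n)$ is a virtual duality group. We determine all the torsion-free hyperbolic groups $G$ for which $\Out(G)$ has this property. To do so, we compute the range of degrees in which the relative outer automorphism group of a free product has cohomology with group ring coefficients. We also deduce that stabilizers of free factor systems in $\Out(F_n)$ are virtual duality groups, and that duality fails for the mapping class group of a connected sum of three or more closed orientable aspherical $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A group $E$ of type $\FP$ is a {\sl duality group} of dimension $d$ if $H^*(E;\Z E)$ is torsion free and concentrated in degree $d$ \cite{BE}. The cohomology of such a group in degree $j$ is then a twisted homology group in degree $d-j$. Arithmetic groups \cite{BS} and mapping class groups of surfaces \cite{Harer,Ivanov} have duality subgroups of finite index, and by a theorem of Bestvina and Feighn \cite{BF} so does $\Out(F_n)$. The property does not extend to outer automorphism groups of all right-angled Artin groups \cite{Wade}.

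Free groups and surface groups are the basic examples of hyperbolic groups, so it is natural to ask for which torsion-free hyperbolic $G$ the group $\Out(G)$ is a virtual duality group. If $G$ is one-ended, then by work of Sela and Levitt \cite{Sela,Levitt} the group $\Out(G)$ is assembled from mapping class groups and abelian groups, and duality follows. What remains is the case of free products.

So let
$$G=G_1*\cdots*G_k*F_n,\qquad k\geq 1,\quad k+n\geq 2,$$
with each $G_i$ non-trivial. Let $\Out(G;\G)$ be the group of outer automorphisms that preserve the conjugacy class of each $G_i$. The kernel $\Out(G;\G^t)$ of the epimorphism $\Out(G;\G)\to\prod_i\Out(G_i)$ consists of the classes that act on each $G_i$ as conjugation by an element of $G$. These groups act on contractible complexes constructed by McCullough and Miller \cite{MM} for $n=0$ and by Guirardel and Levitt \cite{GL1} in general. There are several results on their cohomological dimension \cite{CG,MM,GL1,BCV,DSW}, which is the top degree of the cohomology with group ring coefficients. Much less is known about the lower degrees. The closest result is due to Brady, McCammond, Meier and Miller \cite{BMMM}, who prove duality when $n=0$ and all the $G_i$ are infinite cyclic.

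In this paper we treat the lower degrees for all $k$ and $n$. For a group $E$ and a ring $R$ we put
$$D_R(E)=\{j\mid H^j(E;RE)\neq 0\},\qquad \depth_R E=\min D_R(E),\qquad \dim_R E=\max D_R(E).$$
In the next two statements each $G_i$ is of type $\mathrm{F}$ and has finitely generated center. We denote by $z$ the sum of the ranks of these centers and we set $N=2n+k-2$.

\begin{teoA} Let $K$ be a field, $\delta_i=\depth_KG_i$ and $d_i=\dim_KG_i$. Then $\Out(G;\G^t)$ is of type $\FP_\infty$ and
$$\depth_K\Out(G;\G^t)=\begin{cases}N+\delta_1+\cdots+\delta_k-z&\text{if }k\geq 2,\\ N-1+2\delta_1-z&\text{if }k=1,\end{cases}$$
$$\dim_K\Out(G;\G^t)=N\max_i d_i+d_1+\cdots+d_k-z.$$
\end{teoA}

The main point is the first formula. The second one was obtained by Day, Sale and Wade \cite{DSW} when the $G_i$ are right-angled Artin groups. If the factors satisfy duality, we can list all the degrees.

\begin{teoB} Assume that each $G_i$ is a duality group of dimension $d_i$, and let $R$ be $\Z$ or a field. Then $D_R(\Out(G;\G^t))$ is the set of integers
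$$N+k-z+\sum_{i=1}^k v_i(d_i-1)$$
where $v_1,\ldots,v_k$ are positive integers with $2\leq v_1+\cdots+v_k\leq N+k$.
\end{teoB}

As in \cite{BrM,BMMM}, we compute with a contractible complex whose cell stabilizers are known, in our case the spine of the outer space of Guirardel and Levitt. We cut the spine into strata along which the stabilizer is essentially constant, and the main step is to prove that the compactly supported cohomology of each stratum lives in a single degree. For $n=0$ the strata are finite and this corresponds to the Cohen-Macaulay property of the Whitehead poset proved in \cite{BMMM}. For $n>0$ they are infinite in general. We handle all of them by an induction that removes one cycle of a graph at a time. This argument uses neither a norm on outer space nor the theorem of Bestvina and Feighn.

We give three applications. The first one answers the question above. Recall that the Grushko decomposition of a torsion-free hyperbolic group has the form $G_1*\cdots*G_k*F_n$ with each $G_i$ one-ended and hyperbolic.

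\begin{teoC} Let $G$ be a torsion-free hyperbolic group. Then $\Out(G)$ is a virtual duality group if and only if one of the following holds:
\begin{itemize}
\item[i)] $G$ is free,
\item[ii)] $G$ is one-ended,
\item[iii)] $G=A*B$ where $A$ and $B$ are non-trivial and freely indecomposable, and $A\times B$ is a duality group.
\end{itemize}
\end{teoC}

In Proposition \ref{prop:hyp} we also obtain the depth and the virtual cohomological dimension of $\Out(G)$. In the opposite direction, if the $G_i$ are free then all the integers in Theorem B coincide.

\begin{teoD} Let $F_r=G_1*\cdots*G_k*F_n$ be a decomposition as above of a free group of rank $r$, in which exactly $z$ of the $G_i$ are cyclic. Then $\Out(F_r;\G^t)$ and $\Out(F_r;\G)$ are virtual duality groups, of dimensions $2n+2k-2-z$ and $2r-k-2$ respectively.
\end{teoD}

For $z=k$ these are, up to finite index, the partially symmetric outer automorphism groups, whose dimension was found by Bux, Charney and Vogtmann \cite{BCV}. They interpolate between the groups in \cite{BF} and those in \cite{BMMM}.

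Finally, we consider the mapping class group $\Mod(M)=\pi_0\mathrm{Diff}^+(M)$ of a $3$-manifold. Its finiteness properties have been studied in analogy with the case of surfaces (see \cite{McC91,Survey}), but Harer's duality theorem does not carry over.

\begin{teoE} Let $M$ be the connected sum of $k\geq1$ closed orientable aspherical $3$-manifolds and $n$ copies of $S^1\times S^2$, with $k+n\geq 3$. Then $\Mod(M)$ is not a virtual duality group. If the aspherical summands are hyperbolic, then $D_\Q(\Mod(M))$ consists of the even integers $j$ such that
$$\max\{2n+4k-2,\,2n+4\}\leq j\leq 6(n+k-1).$$
\end{teoE}

\medskip

Section \ref{sec:groupring} collects standard facts on cohomology with group ring coefficients, and Section \ref{sec:spine} reviews the spine and its stabilizers. The strata are defined in Section \ref{sec:strata}. Section \ref{sec:stratum} contains the induction that computes their cohomology. Theorems A and B are deduced in Section \ref{sec:proof}, and Theorems C, D and E in Section \ref{sec:applications}.

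\section{Cohomology with group ring coefficients}\label{sec:groupring}

Throughout the paper, $K$ is a field and $R$ is either $\Z$ or a field. Our general reference is \cite[Chapter VIII]{Brown}. By Shapiro's lemma, $D_R(E)$ does not change if we pass to a subgroup of finite index. If $E$ is virtually of type $\FP$, then $D_R(E)$ is finite and non-empty. A finitely generated group has depth at least $1$ if it is infinite, and at least $2$ if it is one-ended.

\begin{lem}\label{lem:extension} Let $1\to A\to E\to Q\to 1$ be exact, where $A$ and $Q$ are of type $\FP_\infty$ and $D_K(A)$, $D_K(Q)$ are finite and non-empty. Then
$$\depth_KE=\depth_KA+\depth_KQ\quad\text{and}\quad\dim_KE=\dim_KA+\dim_KQ.$$
If $D_K(A)$ or $D_K(Q)$ has only one element, then $D_K(E)=D_K(A)+D_K(Q)$.
\end{lem}
\begin{proof} As $A$ is of type $\FP_\infty$, the $KQ$-module $H^q(A;KE)$ is the free module $H^q(A;KA)\otimes KQ$. So the Lyndon-Hochschild-Serre spectral sequence has $E_2^{pq}\cong H^p(Q;KQ)\otimes H^q(A;KA)$. The two extreme corners survive, and under the last hypothesis there is only one non-zero row or column.
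\end{proof}

\begin{lem}\label{lem:criterion} Let $E$ be virtually of type $\FP$. Then
\begin{itemize}
\item[i)] $\vcd(E)=\max_K\dim_KE$, and
\item[ii)] $E$ is a virtual duality group of dimension $d$ if and only if $D_K(E)=\{d\}$ for every field $K$.
\end{itemize}
\end{lem}
\begin{proof} We may assume that $E$ is of type $\FP$. Put $H^j=H^j(E;\Z E)$. There are exact sequences
$$0\to H^j\otimes K\to H^j(E;KE)\to\mathrm{Tor}(H^{j+1},K)\to 0.$$
The last non-zero $H^j$ occurs for $j=\cd(E)$ and is a finitely generated $\Z E$-module. If it is a torsion group, it therefore has bounded exponent. In any case its tensor product with some prime field is non-zero, which gives i).

For ii), assume that $D_K(E)=\{d\}$ for all $K$. Then $\cd(E)=d$ by i). The sequences for the finite prime fields show that $H^j$ is torsion free for $j\leq d$, and the one for $\Q$ then shows that $H^j=0$ for $j<d$. The converse follows from the same sequences.
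\end{proof}

\section{Outer automorphisms of free products}\label{sec:spine}

From now until the end of Section \ref{sec:proof} we fix $G=G_1*\cdots*G_k*F_n$ as in Theorem A and we write $\Gamma=\Out(G;\G^t)$. Note that each $G_i$ is infinite and that $N\geq 0$.

\subsection{The spine}

\begin{defi}[$\G$-trees] A {\sl $\G$-tree} is a simplicial tree $T$ with a minimal action of $G$ such that:
\begin{itemize}
\item[i)] edge stabilizers are trivial,
\item[ii)] the non-trivial vertex stabilizers are exactly the conjugates of $G_1,\ldots,G_k$, and
\item[iii)] every vertex with trivial stabilizer has valence at least $3$.
\end{itemize}
We identify equivariantly isomorphic $\G$-trees. A vertex of $T$, or its image in $T/G$, is {\sl labeled} if its stabilizer is non-trivial and {\sl free} otherwise.
\end{defi}

The quotient $T/G$ is a finite connected graph of rank $n$ with one labeled vertex for each $G_i$. Conversely, any such graph whose free vertices have valence at least $3$ is the quotient of a $\G$-tree.

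\begin{defi}[Rooted graph and forests] The {\sl rooted graph} $\overline T$ is obtained from $T/G$ by identifying the $k$ labeled vertices to a single one, called the {\sl root}. A {\sl forest} of $T$ is a set $\Phi$ of edges of $\overline T$ that contains no cycle. Collapsing the edges of $T$ that lie over $\Phi$ yields a $\G$-tree denoted $T/\Phi$.
\end{defi}

The {\sl spine} $X$ is the simplicial realization of the poset of $\G$-trees ordered by collapse. As is done for free groups in \cite{HV}, we group its simplices into cubes. There is one cube $(T,\Phi)\cong[0,1]^\Phi$ for each $\G$-tree $T$ and each forest $\Phi$ of $T$. Its faces of codimension one are
$$(T,\Phi-\{f\})\quad\text{and}\quad(T/f,\Phi-\{f\}),\qquad f\in\Phi.$$

\begin{teo}[Guirardel-Levitt \cite{GL1,GL2}]\label{teo:GL} The complex $X$ is contractible, and $\Gamma$ acts on it with finitely many orbits of cubes.
\end{teo}

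\subsection{Twists} The stabilizers take a simpler form in the following central extension of $\Gamma$.

\begin{defi}[Framed automorphisms] Consider the tuples $(\varphi;g_1,\ldots,g_k)\in\Aut(G)\times G^k$ such that $\varphi(h)=g_ihg_i^{-1}$ for all $i$ and all $h\in G_i$. They form a group with the product
$$(\varphi;(g_i)_i)\,(\psi;(g'_i)_i)=(\varphi\psi;(\varphi(g_i')g_i)_i).$$
We denote by $\Lambda$ its quotient by the normal subgroup $\{(\mathrm{ad}_g;g,\ldots,g)\mid g\in G\}$.
\end{defi}

The kernel of the projection $\Lambda\to\Gamma$ is the central subgroup $\prod_iZ(G_i)\cong\Z^z$. The $\Gamma$-module $H^q(\Z^z;R\Lambda)$ is $R\Gamma$ for $q=z$ and zero otherwise, so
\begin{equation}\label{eq:shift}
H^{j+z}(\Lambda;R\Lambda)\cong H^j(\Gamma;R\Gamma).
\end{equation}
We let $\Lambda$ act on $X$ through $\Gamma$.

\begin{defi}[Valence vector and twist group] The {\sl valence vector} of a $\G$-tree $T$ is $v(T)=(v_1,\ldots,v_k)$, where $v_i$ is the valence in $T/G$ of the $i$-th labeled vertex. The {\sl twist group} $M_T$ is the group of elements of $\Lambda$ that fix $T$ and act trivially on $T/G$. It has finite index in the stabilizer of $T$.
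\end{defi}

The next lemma restates the description of stabilizers given in \cite{Levitt,GL1}. We call an edge {\sl inner} if both of its endpoints are free.

\begin{lem}\label{lem:twists} Let $T$ be a $\G$-tree with valence vector $(v_1,\ldots,v_k)$. Then
\begin{itemize}
\item[i)] $M_T\cong G_1^{v_1}\times\cdots\times G_k^{v_k}$, and
\item[ii)] $M_{T/\Phi}=M_T$ for any forest $\Phi$ made of inner edges.
\end{itemize}
\end{lem}
\begin{proof} Let $p_i\in T$ be the vertex fixed by $G_i$ and $L_i$ the set of oriented edges issuing from it. This is a free $G_i$-set with $v_i$ orbits, so its orbit preserving automorphisms form a group isomorphic to $G_i^{v_i}$. If $(\varphi;(g_i)_i)$ represents an element of $M_T$, there is a unique automorphism $\alpha$ of $T$ such that $\alpha(gx)=\varphi(g)\alpha(x)$ for $g\in G$, $x\in T$. The map $g_i^{-1}\alpha$ commutes with $G_i$, so it fixes $p_i$ and acts on $L_i$. This defines a homomorphism $\theta\colon M_T\to\prod_iG_i^{v_i}$.

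Assume that our element lies in the kernel of $\theta$. For each oriented edge $e$ there is a unique $c(e)\in G$ with $\alpha(e)=c(e)e$. The function $c$ is constant on the edges issuing from any given vertex. At a free vertex this is automatic, and at a labeled one it is our assumption. Hence $c$ has a constant value $g$, and the tuple is $(\mathrm{ad}_g;g,\ldots,g)$. So $\theta$ is injective. Its image contains the diagonal copies of the centers $Z(G_i)$. Modulo these, the twist by $h\in G_i$ around a half-edge at the $i$-th labeled vertex \cite{Levitt} is mapped to the element having $h^{\pm1}$ in the corresponding coordinate and $1$ in all the others. This proves i).

For ii), we have $M_T\leq M_{T/\Phi}$, and collapsing inner edges changes neither the sets $L_i$ nor the map $\theta$.
\end{proof}

By Theorem \ref{teo:GL}, Lemma \ref{lem:twists} and Brown's criterion \cite{Brown2}, the group $\Lambda$ is of type $\FP_\infty$. Therefore so is its quotient $\Gamma$ by $\Z^z$.

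\section{Construction of the strata}\label{sec:strata}

\begin{defi}[Level] The {\sl level} of a $\G$-tree $T$ with valence vector $(v_1,\ldots,v_k)$ is
\begin{equation}\label{eq:level}
\ell(T)=\sum_{w}(\val(w)-2)=N+k-(v_1+\cdots+v_k),
\end{equation}
where $w$ runs over the free vertices of $T/G$. The two expressions agree because the sum of $\val(w)-2$ over all the vertices of $T/G$ is $2n-2$.
\end{defi}

We have $0\leq\ell(T)\leq N$, and $\ell(T)=0$ exactly when there are no free vertices. An edge of a forest is either inner or has exactly one labeled endpoint. Collapsing an edge of the first kind preserves the valence vector. Collapsing one of the second kind increases one coordinate of that vector, so it lowers the level.

\begin{defi}[Strata] A {\sl stratum} $\St$ is a class for the equivalence relation on $\G$-trees generated by the collapse of forests of inner edges. The {\sl cubes of $\St$} are the cubes $(T,\Phi)$ with $T\in\St$, where $\Phi$ is any forest of $T$.
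\end{defi}

All the trees in $\St$ have the same valence vector, level and twist group, which we denote $v(\St)$, $\ell(\St)$ and $M_\St$. A face of a cube of $\St$ belongs either to $\St$ or to a stratum of lower level.

\begin{nota}\label{rem:canonical} If we collapse all the inner edges of $T\in\St$, we get a minimal $G$-tree $\widehat\St$ that depends only on $\St$. An equivariant automorphism of $\widehat\St$ fixes the unique fixed point of each conjugate of each $G_i$, so by minimality it is the identity. Hence for all $T\in\St$ the edges of $T$ that are not inner are canonically identified with the edges of $\widehat\St$.
\end{nota}

\begin{defi}[Complexes of a stratum] Let $C_*(\St)$ be the chain complex with basis the cubes of $\St$, whose boundary is that of $X$ with the faces outside $\St$ set to zero. There are only finitely many ways to blow up a free vertex, so each cube of $\St$ is a face of finitely many cubes of $\St$. Therefore the finitely supported cochains on $C_*(\St)$ form a complex $C_c^*(\St)$. Its cohomology is denoted $H_c^*(\St)$.
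\end{defi}

We end this section with a supply of graphs that will carry non-zero cohomology. We say that $T$ is {\sl bridgeless} if no edge of $\overline T$ separates $\overline T$. A vector of positive integers $(v_1,\ldots,v_k)$ is {\sl admissible} if $2\leq v_1+\cdots+v_k\leq N+k$. By (\ref{eq:level}), the only valence vector that is not admissible is $(1)$, for $k=1$.

\begin{lem}\label{lem:admissible} Every admissible vector is the valence vector of a bridgeless $\G$-tree.
\end{lem}
\begin{proof} We use descending induction on $\sum_iv_i$. Assume first that the sum is $N+k=2(n+k-1)$. If $k=1$, take a rose with $n$ petals. If $k\geq2$, choose integers $1\leq u_i\leq v_i$ with sum $2(k-1)$, take a tree on $k$ vertices with these valences, and add $n$ edges to reach the valences $v_i$. In both cases the rooted graph is a rose.

Now let $T$ be bridgeless with valence vector $v$, and assume that either $v_i\geq3$, or $v_i=2$ and $k\geq2$. We have to lower $v_i$ by one. Take two half-edges $a,b$ of $T/G$ at the $i$-th labeled vertex, move them to a new free vertex, and join this vertex to the old one by a new edge $f$. Only $f$ can separate the new rooted graph. Each component of the complement of the root in $\overline T$ has at least two half-edges at the root, so $f$ separates only if $a$ and $b$ are all the half-edges at the root of one such component. If $v_i\geq 3$, we can choose the pair so that this does not happen. If $v_i=2$ and it happens, then that component together with the $i$-th labeled vertex is all of $T/G$, and so $k=1$.
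\end{proof}

\section{The cohomology of a stratum}\label{sec:stratum}

This section is devoted to the following result.

\begin{teo}\label{teo:stratum} Let $\St$ be a stratum of level $r$. Then $H^p_c(\St)=0$ for $p\neq r$ and $H_c^r(\St)$ is free abelian. Moreover:
\begin{itemize}
\item[i)] if $\St$ contains a bridgeless tree, then $H_c^r(\St)\neq0$,
\item[ii)] if $v(\St)$ is not admissible, then $H_c^r(\St)=0$.
\end{itemize}
\end{teo}

If $r=0$, then $\St$ consists of one tree whose rooted graph is a rose. It has no non-empty forest, so $C_c^*(\St)=\Z$ and the theorem holds. For the rest of the section we assume $r>0$. The proof is by induction on $r$ and has two steps. First we cancel most of the cubes in pairs, as one does for the independence complex of a matroid. Then we express the remaining cubes in terms of strata of lower level.

\subsection{Critical cubes} As $r>0$, the trees in $\St$ have free vertices. Using Remark \ref{rem:canonical}, we fix an oriented edge $\tilde e$ that goes from a labeled vertex to a free vertex, simultaneously in all the trees $T\in\St$. Let $e$ be its image in $\overline T$ and $w$ the free endpoint of $e$.

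\begin{defi}[Critical cubes and ears] A cube $(T,\Phi)$ of $\St$ is {\sl critical} if $\Phi\cup\{e\}$ is not a forest. This means that $e\notin\Phi$ and that $\Phi$ contains an embedded path $\gamma$ from $w$ to the root. This path is unique and we call it the {\sl ear} of the cube.
\end{defi}

\begin{lem}\label{lem:critical} The critical cubes span a subcomplex $B^*$ of $C_c^*(\St)$, and $H^*(B^*)\cong H_c^*(\St)$.
\end{lem}
\begin{proof} If $\Phi\cup\{e\}$ is a forest, it remains so after removing an edge from $\Phi$ or collapsing an inner edge of $\Phi$. So the faces in $\St$ of a non-critical cube are non-critical, and $B^*$ is a subcomplex.

The quotient $C_c^*(\St)/B^*$ has the non-critical cubes as a basis. Those with $e\in\Phi$ span a subcomplex of it. If $(T,\Phi)$ is non-critical and $e\notin\Phi$, then the only term of its coboundary whose forest contains $e$ is $\pm(T,\Phi\cup\{e\})$, because $e$ is not inner. This matches the two kinds of non-critical cubes bijectively. Hence $C_c^*(\St)/B^*$ is, up to a shift, the mapping cone of an isomorphism, and it is acyclic.
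\end{proof}

\subsection{Collapsing the ear} Let $(T,\Phi)$ be a critical cube with ear $\gamma$. The cycle $e\gamma$ lifts to a segment of $T$ that begins with $\tilde e$, goes through free vertices $w_1,\ldots,w_m$ and ends at a labeled vertex $q$. The path $\gamma$ has $m$ edges, and all of them but the last are inner.

Let $J_s$ be the set of oriented edges that issue from $w_s$ and are not in the segment. It is non-empty. Put $J=J_1\sqcup\cdots\sqcup J_m$. As $e\gamma$ is embedded, the elements of $J$ and the two orientations of $\tilde e$ lie in pairwise distinct $G$-orbits. In the tree $T/\gamma$ the edge $\tilde e$ ends at $q$ and all the edges in $J$ issue from $q$, so none of them is inner. By (\ref{eq:level}),
\begin{equation}\label{eq:drop}
\ell(T/\gamma)=r-|J|<r.
\end{equation}

\begin{defi}[Type and weight] The {\sl type} of the critical cube $(T,\Phi)$ is the triple $\tau=(\St',\tilde e,J)$, where $\St'$ is the stratum of $T/\gamma$, and $\tilde e$ and the elements of $J$ are seen as oriented edges of $\widehat{\St'}$. The {\sl weight} of the cube, and of its type, is $|J|$.
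\end{defi}

\begin{lem}\label{lem:bijection} Let $\tau=(\St',\tilde e,J)$ be the type of some critical cube. Then
$$(T,\Phi)\longmapsto\big((J_1,\ldots,J_m),\ (T/\gamma,\Phi-\gamma)\big)$$
is a bijection from the set of critical cubes of type $\tau$ to the set of pairs formed by an ordered partition of $J$ into non-empty blocks and a cube of $\St'$.
\end{lem}
\begin{proof} We construct the inverse. Take $T'\in\St'$ and an ordered partition $\pi=(J_1,\ldots,J_m)$ of $J$. Subdivide the edge $\tilde e$ of $T'$ by $m$ new vertices $w_1,\ldots,w_m$, in this order. Detach the edges in $J_s$ from the terminal vertex $q$ of $\tilde e$ and attach them to $w_s$, and do the same equivariantly on all translates. This is possible because the oriented edges involved lie in distinct orbits and have trivial stabilizers. The new vertices are free and have valence at least $3$, so we get a $\G$-tree $T'(\pi)$. Keep the name $\tilde e$ for the first piece of the subdivided edge, and let $\gamma$ be the image in the rooted graph of the other $m$ pieces. Then $T'(\pi)/\gamma=T'$.

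We claim that $T'(\pi)\in\St$. Merging two consecutive blocks of $\pi$ collapses an inner edge of $T'(\pi)$. Collapsing an inner edge of $T'$ also collapses an inner edge of $T'(\pi)$. Both operations respect the distinguished edge $\tilde e$. So, as $T'$ and $\pi$ vary, all the trees $T'(\pi)$ lie in one stratum and their distinguished edges correspond to each other. By hypothesis, one of them is the tree of a critical cube of $\St$ with its edge $\tilde e$, and the claim follows.

Finally, a set $\Phi'$ of edges is a forest of $T'$ if and only if $\gamma\cup\Phi'$ is a forest of $T'(\pi)$. In that case $(T'(\pi),\gamma\cup\Phi')$ is a critical cube with ear $\gamma$ and type $\tau$. The two constructions undo each other.
\end{proof}

\begin{lem}\label{lem:faces} Let $(T,\Phi)$ be a critical cube with ear $\gamma$ and type $(\St',\tilde e,J)$. A critical face of codimension one either has larger weight or has the same type. Under the bijection of Lemma \ref{lem:bijection}, those of the same type are exactly the ones obtained by
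\begin{itemize}
\item[i)] merging two consecutive blocks of the partition, or
\item[ii)] replacing $(T/\gamma,\Phi-\gamma)$ by one of its faces of codimension one in $\St'$.
\end{itemize}
\end{lem}
\begin{proof} A face in $\St$ arises by removing an edge $f$ from $\Phi$ or by collapsing an inner edge $f\in\Phi$.

Assume that $f\in\gamma$. Removing it disconnects $w$ from the root in $\Phi$, so that face is not critical. Collapsing it gives i).

Assume that $f\notin\gamma$. Removing it gives the corresponding face of $(T/\gamma,\Phi-\gamma)$. If $f$ is inner and disjoint from $\gamma$, then it is inner in $T/\gamma$, and every inner edge of $T/\gamma$ is of this form. So the collapses of these edges give the remaining faces in ii). Finally, if $f$ is inner and meets $\gamma$, then its other endpoint is a free vertex $u$ outside $\gamma$, because $\Phi$ is a forest. Collapsing $f$ increases the weight by $\val(u)-2\geq1$.
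\end{proof}

\medskip

\noindent{\sl Proof of Theorem \ref{teo:stratum}.} By Lemma \ref{lem:faces}, the critical cubes of weight at most $j$ span a subcomplex $B_j^*$ of $B^*$. By (\ref{eq:drop}) we get a finite filtration
$$0=B_0^*\subseteq B_1^*\subseteq\cdots\subseteq B_r^*=B^*.$$
Orient each critical cube as the product $[0,1]^\gamma\times[0,1]^{\Phi-\gamma}$, with the edges of $\gamma$ ordered along the path. Then Lemmas \ref{lem:bijection} and \ref{lem:faces} give an isomorphism of complexes
$$B_j^*/B_{j-1}^*\cong\bigoplus_{(\St',\tilde e,J)}P_J^*\otimes C_c^*(\St'),$$
where the sum runs over the types of weight $j$. Here $P_J^m$ has as a basis the ordered partitions of $J$ into $m$ blocks, and the differential is dual to the alternating sum of the merges of consecutive blocks.

An ordered partition into $m$ blocks is the same as a chain of $m-1$ proper non-empty subsets of $J$. So $P_J^*$ is the augmented cochain complex of the barycentric subdivision of the boundary of a $(j-1)$-simplex, with degrees raised by $2$. It is therefore homotopy equivalent to $\Z$ placed in degree $j$. For $j=1$ this boundary is empty and the conclusion is the same.

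Each $\St'$ in the sum has level $r-j$. By induction, the cohomology of $B_j^*/B_{j-1}^*$ is concentrated in degree $r$, where it is the free abelian group $\bigoplus H_c^{r-j}(\St')$. As this degree is the same for all $j$, the long exact sequences of the filtration and Lemma \ref{lem:critical} show that $H_c^*(\St)$ is concentrated in degree $r$ and that
\begin{equation}\label{eq:recursion}
H_c^r(\St)\cong\bigoplus_{(\St',\tilde e,J)}H_c^{r-|J|}(\St'),
\end{equation}
where the sum now runs over all the types of critical cubes. In particular this group is free abelian.

For i), let $T\in\St$ be bridgeless. Then $e$ lies on an embedded cycle $e\gamma$ of $\overline T$, so $(T,\gamma)$ is a critical cube. The tree $T/\gamma$ is again bridgeless, so by induction the corresponding summand of (\ref{eq:recursion}) is non-zero. For ii), the edge $e$ is the only one at the root, so there are no critical cubes. \qed

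\begin{ej} Let $n=0$ and let $\St$ be a stratum in which all the labeled vertices are leaves of $T/G$. Take as $e$ the edge at the first leaf. If $k=3$, the quotient is a tripod and the ear is one of its other two edges, so $H_c^1(\St)\cong\Z^2$. If $k=4$, the ear ends at one of three leaves. The other two leaves hang from it either together or separately. In the first case the weight is $1$ and $\St'$ has one trivalent free vertex, and in the second the weight is $2$ and $\St'$ has level $0$. So (\ref{eq:recursion}) gives rank $3(2+1)=9$. These are the first values of the number $(k-1)^{k-2}$ that McCammond and Meier \cite{McM} obtain from the hypertree poset.
\end{ej}

\section{Proof of Theorems A and B}\label{sec:proof}

\subsection{The contribution of a stratum} Let $Y'\subseteq Y$ be $\Lambda$-invariant subcomplexes of $X$, each made of all the cubes of some family of strata. We write
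$$h^*(Y,Y')=H^*_\Lambda(Y,Y';R\Lambda)$$
for their equivariant cohomology. By Theorem \ref{teo:GL} we have $h^*(X)=H^*(\Lambda;R\Lambda)$. For a stratum $\St$ with stabilizer $\Lambda_\St$, we let $h^*(\St)$ be the $\Lambda_\St$-equivariant cohomology of $C_*(\St)$ with coefficients in $R\Lambda$.

\begin{prop}\label{prop:contribution} Let $\St$ be a stratum of level $r$ and put $M=M_\St$. Then
$$h^j(\St)\cong\bigoplus_{\Lambda_\St\backslash\Lambda}H_c^r(\St)\otimes H^{j-r}(M;RM).$$
\end{prop}
\begin{proof} The group $M$ is normal in $\Lambda_\St$ and fixes every cube of $\St$ pointwise. The quotient $Q=\Lambda_\St/M$ acts on these cubes with finite stabilizers. It has finitely many orbits by Theorem \ref{teo:GL}, because an element of $\Lambda$ that takes a cube of $\St$ to another one lies in $\Lambda_\St$. There is a Lyndon-Hochschild-Serre spectral sequence
$$E_2^{pq}=H_Q^p\big(C_*(\St);H^q(M;R\Lambda)\big)\Longrightarrow h^{p+q}(\St).$$
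As $M$ is of type $\mathrm{F}$, the $Q$-module $H^q(M;R\Lambda)$ is the induced module $A_q\otimes\Z Q$, where
$$A_q=\bigoplus_{\Lambda_\St\backslash\Lambda}H^q(M;RM).$$
Finite subgroups of $Q$ have no higher cohomology with such coefficients, even after twisting by a sign. So $E_2^{*q}$ is the cohomology of
$$\Hom_Q(C_*(\St),A_q\otimes\Z Q)\cong C_c^*(\St)\otimes A_q$$
(see \cite[VIII.7]{Brown}). By Theorem \ref{teo:stratum} and universal coefficients, $E_2^{pq}=0$ for $p\neq r$ and $E_2^{rq}=H_c^r(\St)\otimes A_q$.
\end{proof}

We denote by $X_r$ the subcomplex made of the cubes of the strata of level at most $r$, so that $X=X_N$ and $X_{-1}=\emptyset$.

\begin{lem}\label{lem:assemble} Let $Y'\subseteq Y$ be as above and let $\St$ run over representatives of the $\Lambda$-orbits of strata in $Y-Y'$.
\begin{itemize}
\item[i)] If all these strata have the same level, then $h^*(Y,Y')\cong\bigoplus_\St h^*(\St)$.
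\item[ii)] If $h^j(\St)=0$ for every $\St$, then $h^j(Y,Y')=0$.
\item[iii)] If every $h^*(\St)$ vanishes outside degree $t$, then so does $h^*(Y,Y')$. In this case $h^t(Y,Y')\neq0$ if and only if some $h^t(\St)\neq0$.
\end{itemize}
\end{lem}
\begin{proof} In case i), the chain complex of $(Y,Y')$ is the direct sum of the complexes $C_*(\St)$ for all the strata in $Y-Y'$, and we apply Shapiro's lemma. Items ii) and iii) follow from i) and the long exact sequences of the finite filtration of $Y$ by the subcomplexes $Y'\cup(Y\cap X_r)$.
\end{proof}

\subsection{The proofs} By (\ref{eq:shift}), it suffices to prove the statements for $\Lambda$, with all degrees raised by $z$.

\medskip

\noindent{\sl Proof of Theorem A.} We have already seen that $\Gamma$ is of type $\FP_\infty$. Take $R=K$, and for a vector $v$ put
$$a(v)=N+k+\sum_iv_i(\delta_i-1),\qquad b(v)=N+k+\sum_iv_i(d_i-1).$$
Let $\St$ be a stratum with valence vector $v$. By Lemmas \ref{lem:twists} and \ref{lem:extension}, the group $M_\St$ has depth $\sum_iv_i\delta_i$ and dimension $\sum_iv_id_i$. So (\ref{eq:level}) and Proposition \ref{prop:contribution} show that $h^j(\St)=0$ unless $a(v)\leq j\leq b(v)$. By Theorem \ref{teo:stratum}, we have $h^*(\St)=0$ if $v$ is not admissible. If $v$ is admissible, then the same theorem and Lemma \ref{lem:admissible} provide a stratum $\St$ with this valence vector for which both $h^{a(v)}(\St)$ and $h^{b(v)}(\St)$ are non-zero.

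We begin with the depth. As $\delta_i\geq1$, the minimum $a$ of $a(v)$ over the admissible vectors is attained at $v=(1,\ldots,1)$ if $k\geq2$ and at $v=(2)$ if $k=1$. Thus $a=N+\sum_i\delta_i$ in the first case and $a=N-1+2\delta_1$ in the second. Let $Y=X_{N-1}$ in the first case and $Y=X_{N-2}$ in the second. By Lemma \ref{lem:assemble} ii), both $h^j(X)$ and $h^j(Y)$ vanish for $j<a$. By Lemma \ref{lem:assemble} i) we have $h^a(X,Y)\neq0$, where for $k=1$ we also use that $h^*(X,X_{N-1})=0$. The exact sequence
$$0=h^{a-1}(Y)\to h^a(X,Y)\to h^a(X)$$
shows that $\depth_K\Lambda=a$.

Now we consider the dimension. Choose $s$ with $d_s$ maximal. The maximum $b$ of $b(v)$ is attained when $v_s=N+1$ and the other coordinates are $1$, so $b=Nd_s+\sum_id_i$. This vector is admissible and has level $0$, hence $h^b(X_0)\neq0$. Both $h^j(X)$ and $h^j(X,X_0)$ vanish for $j>b$. So the exact sequence
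$$h^b(X)\to h^b(X_0)\to h^{b+1}(X,X_0)=0$$
shows that $\dim_K\Lambda=b$. \qed

\medskip

\noindent{\sl Proof of Theorem B.} Define $b(v)$ as before. A direct product of duality groups is a duality group, so $D_R(M_\St)=\{\sum_iv_id_i\}$ for a stratum $\St$ with valence vector $v$. Hence $h^*(\St)$ vanishes outside degree $b(v)$. As above, there is a stratum with valence vector $v$ and $h^*(\St)\neq0$ if and only if $v$ is admissible.

Let $Y_t$ be the union of the cubes $(T,\Phi)$ with $b(v(T))\geq t$. It is a subcomplex, because collapses do not decrease any coordinate of the valence vector and $d_i\geq1$. It equals $X$ for small $t$ and is empty for large $t$. By Lemma \ref{lem:assemble}, the groups $h^j(Y_{t+1})$ vanish for $j\leq t$ and the groups $h^j(X,Y_t)$ vanish for $j\geq t$. Therefore
$$h^t(X)\cong h^t(Y_t)\cong h^t(Y_t,Y_{t+1}).$$
By Lemma \ref{lem:assemble} iii), this group is non-zero if and only if $t=b(v)$ for some admissible $v$. \qed

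\begin{nota} Both proofs use that the factors are infinite, through the inequality $\delta_i\geq1$. For a finite factor the degrees $a(v)$ decrease as its valence grows, and different strata may cancel each other. We make no claim about that case.
\end{nota}

\section{Applications}\label{sec:applications}

We pass from $\Gamma$ to larger groups by means of Lemma \ref{lem:extension} and the exact sequence
\begin{equation}\label{eq:restriction}
1\to\Out(G;\G^t)\to\Out(G;\G)\to\prod_{i=1}^k\Out(G_i)\to1.
\end{equation}
If the $G_i$ are one-ended, then every automorphism of $G$ permutes their conjugacy classes, so $\Out(G;\G)$ has finite index in $\Out(G)$.

\begin{lem}\label{lem:fails} Let $G$ be as in Theorem A, with each $G_i$ one-ended and each $\Out(G_i)$ virtually of type $\FP$. If $k+n\geq3$, then $\depth_K\Out(G)<\dim_K\Out(G)$ for every field $K$.
\end{lem}
\begin{proof} By (\ref{eq:restriction}) it is enough to prove the inequality for $\Gamma$. Put $d=\max_id_i$. We have $d\geq d_i\geq\delta_i\geq2$. If $k\geq2$, then $N\geq1$ and Theorem A gives
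$$\dim_K\Gamma-\depth_K\Gamma\geq N(d-1)>0.$$
If $k=1$, then $N\geq3$ and this difference is at least $(N-1)(d-1)>0$.
\end{proof}

\subsection{Hyperbolic groups} We use the following known facts about a torsion-free hyperbolic group $H$.
\begin{itemize}
\item[1)] $H$ is of type $\mathrm{F}$, and $\Out(H)$ is virtually of type $\mathrm{F}$ \cite{GL1}.
\item[2)] If $H$ is one-ended, then its center is trivial. Moreover, a subgroup of finite index of $\Out(H)$ maps onto a finite product of mapping class groups of surfaces of finite type, with finitely generated virtually abelian kernel \cite{Levitt}.
\end{itemize}
The mapping class groups in 2) are virtual duality groups, by \cite{Harer} for orientable surfaces and by \cite{Ivanov} for non-orientable ones. So Lemmas \ref{lem:extension} and \ref{lem:criterion} show that $\Out(H)$ is a virtual duality group when $H$ is one-ended.

\begin{prop}\label{prop:hyp} Let $G=G_1*\cdots*G_k*F_n$ be the Grushko decomposition of a torsion-free hyperbolic group, with $k\geq1$ and $k+n\geq2$. Put $q=\sum_i\vcd(\Out(G_i))$. Then for any field $K$ the depth and the dimension of $\Out(G)$ are obtained by adding $q$ to the values in Theorem A, with $z=0$. In particular,
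$$\vcd(\Out(G))=q+\max_{1\leq s\leq k}\cd\big(G_s^{\,2n+k-2}\times G_1\times\cdots\times G_k\big).$$
\end{prop}
\begin{proof} We have $D_K(\prod_i\Out(G_i))=\{q\}$, so the first statement follows from (\ref{eq:restriction}). The dimension in Theorem A is the maximum over $s$ of $\dim_K(G_s^N\times G_1\times\cdots\times G_k)$. Taking the maximum over $K$ and using Lemma \ref{lem:criterion} i) gives the formula.
\end{proof}

\noindent{\sl Proof of Theorem C.} If $G$ is free, then $\Out(G)$ is a virtual duality group by \cite{BF}, and we have just seen that the same holds if $G$ is one-ended. In all other cases the Grushko decomposition has $k\geq1$ and $k+n\geq2$.

If $k+n\geq3$, then none of i), ii), iii) holds, and $\Out(G)$ is not a virtual duality group by Lemmas \ref{lem:fails} and \ref{lem:criterion}.

If $G=G_1*G_2$, then by Proposition \ref{prop:hyp} the depth and the dimension of $\Out(G)$ over any field exceed those of $G_1\times G_2$ by $q$. So Lemma \ref{lem:criterion} ii) shows that $\Out(G)$ is a virtual duality group if and only if $G_1\times G_2$ is a duality group.

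If $G=G_1*\Z$, then they are $q+2\delta_1$ and $q+2d_1$. So $\Out(G)$ is a virtual duality group if and only if $G_1$ is a duality group, which happens if and only if $G_1\times\Z$ is one. \qed

\subsection{Free factor systems} Here the factors have dimension one, and all the strata contribute in the same degree.

\medskip

\noindent{\sl Proof of Theorem D.} Each $G_i$ is a duality group of dimension $1$, and its center is trivial unless $G_i$ is cyclic. By Theorem B,
$$D_K(\Out(F_r;\G^t))=\{2n+2k-2-z\}$$
for every field $K$. Let $r_i$ be the rank of $G_i$. The group $\Out(G_i)$ is finite if $r_i=1$, and is a virtual duality group of dimension $2r_i-3$ if $r_i\geq2$ \cite{BF}. Hence (\ref{eq:restriction}) shows that $D_K(\Out(F_r;\G))$ has the single element
$$2n+2k-2-z+\sum_{r_i\geq2}(2r_i-3)=2n+k-2+\sum_{i=1}^k(2r_i-2)=2r-k-2.$$
Both groups are of type $\FP_\infty$, and they have finite virtual cohomological dimension because they are subgroups of $\Out(F_r)$. So they are virtually of type $\FP$ and Lemma \ref{lem:criterion} ii) applies. \qed

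\subsection{Mapping class groups of $3$-manifolds} Let $M$ be as in Theorem E, with aspherical summands $M_1,\ldots,M_k$. Then $G=\pi_1(M)$ is the free product of $F_n$ and the groups $G_i=\pi_1(M_i)$. Each $G_i$ is a duality group of dimension $3$ and of type $\mathrm{F}$, and its center is finitely generated. We need two standard facts, which rely on geometrization (see \cite{Survey} for an overview).
\begin{itemize}
\item[1)] Each $\Out(G_i)$ is virtually of type $\FP$. This is proved in \cite{McC91} when $M_i$ is Haken. If $M_i$ is hyperbolic or not Haken, the group is finite.
\item[2)] The map $\Mod(M)\to\Out(G)$ has finite kernel and its image has finite index. See \cite{McC90} for the reduction to the prime summands.
\end{itemize}

\medskip

\noindent{\sl Proof of Theorem E.} By 2) and Lemma \ref{lem:extension} we have $D_\Q(\Mod(M))=D_\Q(\Out(G))$. By 1) and Lemma \ref{lem:fails} this set has more than one element, so $\Mod(M)$ is not a virtual duality group.

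If the $M_i$ are hyperbolic, then $z=0$ and $\Gamma$ has finite index in $\Out(G)$. By Theorem B the set consists of the integers $2n+2k-2+2s$, where $s=v_1+\cdots+v_k$ takes all the values from $\max\{k,2\}$ to $2n+2k-2$. These are the integers in the statement. \qed

\end{document}
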